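\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\Sh}{\mathbb S}
\newcommand{\Prof}{\mathbb P\mathrm{rof}}
\newcommand{\Fim}{\mathrm{Fim}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\fw}{^{\triangleright}}
\newcommand{\bw}{^{\triangleleft}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Deflational Layered Theories:\\ Full Completeness for Profunctor Semantics}
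\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Deflational theories} are string diagrammatic calculi in which several monoidal categories are joined by functor boundaries running in both directions. We prove that their structural rules are {\em fully complete} for profunctors: the 2-cells between two diagrams are exactly the point-preserving natural transformations that are uniform in the model. This corrects and strengthens the completeness theorem of Lobski and Zanasi, which concerns abstract models, and it also covers non-strict and symmetric layers. We deduce that both existence and equality of 2-cells are undecidable, already for one layer with no generators.
\end{abstract}

\section{Introduction}

A layered monoidal theory~\cite{LZ1,LZ2} describes several monoidal categories, and functors between them, in one diagrammatic language. In the most expressive version, a {\em deflational} theory, each functor, tensor product and copying map gives a forward and a backward boundary. Structural 2-cells make the two adjoint. The intended meaning of a diagram is a profunctor with a chosen element, or {\em point}~\cite{LZ0,Roman}: the boundaries determine a coend, and the morphisms drawn between them determine the point.

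The main theorem of Lobski and Zanasi~\cite[Section~6.2]{LZ2} asserts soundness and completeness of deflational theories for {\em split monoidal deflations}. These are abstract 2-categorical structures, and the proof consists in exhibiting the syntax as one of them. It leaves open whether the calculus captures what is true of actual profunctors. Here we show that it does.

Call a family of natural transformations between two coends {\em uniform} if it is defined for every system of monoidal categories and functors of the given form, and commutes with strict homomorphisms of such systems. Our main result, Theorem~\ref{thm:main}, is a bijection
\[
\left\{\begin{array}{c}\text{structural derivations }F\to G,\\ \text{modulo provable equality}\end{array}\right\}
\;\cong\;
\left\{\begin{array}{c}\text{uniform transformations taking}\\ \text{the point of $F$ to the point of $G$}\end{array}\right\}.
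\]
This goes beyond~\cite{LZ2} in three ways. First, the models are the concrete ones. Second, completeness is {\em full} in the sense of~\cite{AJ}: besides proving every valid equation, the calculus defines every uniform transformation. Third, the layers may be non-strict, braided or symmetric, and the functors between them may be strong or lax. The non-strict case is posed as future work in~\cite[Section~7.2]{LZ2}. Table~\ref{tab:results} lists the correspondences we obtain.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c}
syntax & semantics & theorem\\ \hline\hline
cells of the free cartesian equipment & uniform transformations & \ref{thm:shapes}\\
derivations of a minimal theory & point-preserving uniform transformations & \ref{thm:main}(1)\\
terms modulo structural equations & points modulo structural isomorphisms & \ref{thm:main}(2)\\
derivations of an arbitrary theory & morphisms in profunctor models & \ref{thm:general}
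\end{tabular}
\caption{Syntactic notions and their semantic counterparts.\label{tab:results}}
\end{table}

One change to the framework is unavoidable. In~\cite{LZ2}, diagrams form a {\em strict} monoidal 2-category. We show in Proposition~\ref{prop:strict} that, because of this, the deflational completeness theorem fails as stated there. We keep the diagrams and the rules for rewriting them, but record each use of a structural equation as an invertible step. Derivations are then compared using the axioms of a cartesian equipment. This affects only the {\em equality} of 2-cells. Our results on equality of terms and on {\em existence} of 2-cells apply to the calculus of~\cite{LZ2} unchanged.

The proof identifies the 2-cells out of a diagram with the elements of one coend, computed in a finitely presented {\em generic model}. The difficulty is to turn such an element into a derivation, since it may use the generating morphisms repeatedly and in any order. We do so by building, inside the syntax, a comonad that simulates the generic model. The same description gives our undecidability result, Theorem~\ref{thm:undecidable}.

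\paragraph{Structure of the article.} Section~\ref{sec:prelim} sets up models and cartesian equipments. Section~\ref{sec:theories} presents the calculus and relates it to the free cartesian equipment. The comonad is constructed in Section~\ref{sec:comonads}, and the main theorems are proved in Section~\ref{sec:semantics}. Earlier work is discussed in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the facts about double categories that we need. We follow Shulman~\cite{Shulman} for equipments and Aleiferi~\cite{Aleiferi} for their products. All composites are written in diagrammatic order.

\subsection{Bases and models}

\begin{definition}[Base, model]
A {\em base} is a small strict 2-category $\LL$ with chosen $\mathbf{Cat}$-enriched finite products $(\times,\one)$ that are strictly associative and unital. A {\em model} is a product-preserving 2-functor $D:\LL\to\mathbf{Cat}$. A {\em homomorphism} of models is a 2-natural transformation.
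\end{definition}

We write $f(a)$ for $D(f)(a)$ and identify $D(x\times y)$ with $D(x)\times D(y)$. Diagonals, symmetries and maps to $\one$ are denoted by $\Delta$, $\sigma$ and $!$.

\begin{example}[Layered bases]
For a small category $\mathcal X$, let $\Fim(\mathcal X)$ be the category with finite products generated by $\mathcal X$ and a monoid on each of its objects, such that the arrows of $\mathcal X$ are monoid homomorphisms~\cite[Section~4.1]{LZ2}. Up to isomorphism, its models are the functors from $\mathcal X$ to strict monoidal categories and strict monoidal functors. Replacing the defining equations by coherent invertible 2-cells gives a base whose models are the pseudofunctors $\mathcal X\to\mathbf{MonCat}$. Braidings, symmetries and lax monoidal functors are likewise described by 2-cells and equations between them.
\end{example}

From now on $\LL$ is an arbitrary base.

\subsection{Cartesian equipments}

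Consider a pseudo double category whose objects and arrows are those of $\LL$. We write $R:x\pto y$ for a proarrow, $R*S$ for a composite and $U_x$ for a unit. A cell $\alpha:R\Rightarrow S$ lies {\em over} a pair of arrows $(s,t)$. It is {\em globular}, written $R\to S$, if both are identities. Cells compose vertically by $;$ and horizontally by $*$. We suppress associators and unitors where this is harmless.

A {\em companion} of $f:x\to y$ is a proarrow $f\fw:x\pto y$ with {\em binding cells} $U_x\Rightarrow f\fw$ over $(1,f)$ and $f\fw\Rightarrow U_y$ over $(f,1)$, whose vertical composite is $U_f$ and whose horizontal composite is the identity. A {\em conjoint} $f\bw:y\pto x$ is the mirror image. Together they form an adjunction, with unit $\eta_f:U_x\to f\fw*f\bw$ and counit $\varepsilon_f:f\bw*f\fw\to U_y$.

\begin{definition}[Cartesian equipment]
Such a double category is a {\em cartesian equipment over $\LL$} if:
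\begin{itemize}
\item every arrow has a companion and a conjoint;
\item every 2-cell $\tau:f\Rightarrow g$ of $\LL$ is assigned a cell $U_\tau:U_x\Rightarrow U_y$ over $(f,g)$, so that $U_{1_f}=U_f$, and vertical and horizontal composites in $\LL$ go to horizontal and vertical composites respectively;
\item the category of proarrows and cells has binary products lying over those of $\LL$, and $U_\one$ is terminal;
\item the canonical cells $U_{x\times y}\to U_x\times U_y$ and $(R\times S)*(R'\times S')\to(R*R')\times(S*S')$ are invertible.
\end{itemize}
We call the last cell the {\em interchanger}.
\end{definition}

Put $S[s,t]=s\fw*S*t\bw$. Pasting with binding cells gives bijections between the cells $\alpha:R\Rightarrow S$ over $(s,t)$ and the globular cells of each of the forms
\[
\alpha^\sharp:R\to S[s,t],\qquad \alpha^\flat:s\bw*R*t\fw\to S,\qquad R*t\fw\to s\fw*S .
\]
The last is the {\em mate} of $\alpha$. The cell $\alpha$ is {\em cartesian} if $\alpha^\sharp$ is invertible, and {\em opcartesian} if $\alpha^\flat$ is invertible. These are exactly the (op)cartesian morphisms for the functor sending a cell to $(s,t)$~\cite[Section~4]{Shulman}. Hence both classes are closed under vertical composition, and if $\alpha;\beta$ and $\beta$ are cartesian then so is $\alpha$.

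\begin{lemma}\label{lem:cells}
The following hold in a cartesian equipment.
\begin{enumerate}
\item If $\alpha$ over $(s,1)$ and $\beta$ over $(1,t)$ are both cartesian, or both opcartesian, then so is $\alpha*\beta$.
\item Let $\alpha$ be opcartesian over $(s,t)$. Then $\alpha*\beta$ is opcartesian for $\beta$ cartesian over $(t,1)$, and $\beta*\alpha$ is opcartesian for $\beta$ cartesian over $(1,s)$.
\item Products of (op)cartesian cells are (op)cartesian.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $(\alpha*\beta)^\sharp=\alpha^\sharp*\beta^\sharp$, and likewise for $\flat$. In (2), we may take $\beta$ to be the canonical cell $t\fw*T\Rightarrow T$, and then $(\alpha*\beta)^\flat=\alpha^\flat*1_T$. The other half is the mirror image. For (3), the product is a pseudo double functor, so it preserves companions, conjoints, and the operations $\sharp$ and $\flat$.
\end{proof}

\begin{example}[Profunctors]
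A model $D$ gives a cartesian equipment $\Prof_D$. Its proarrows $x\pto y$ are the functors $D(x)^{op}\times D(y)\to\mathbf{Set}$, and its cells over $(s,t)$ are the natural families $P(a,b)\to Q(s(a),t(b))$. We have $f\fw(a,b)=D(y)(f(a),b)$ and $f\bw(b,a)=D(y)(b,f(a))$, and $U_\tau$ sends $k:a\to b$ to $f(k);\tau_b$. Products are computed in $\mathbf{Set}$. The composite $P*Q$ is the usual coend. Its elements are classes $[p,q]$ for the equivalence relation generated by $(p\cdot k,q)\sim(p,k\cdot q)$, where the dot denotes the action of a morphism $k$.
\end{example}

\subsection{Shapes and uniform transformations}

\begin{definition}[Free cartesian equipment]\label{def:free}
A {\em shape} is a formal expression built from symbols $f\fw$ and $f\bw$ by $*$ and $\times$, with the convention $1_x\fw=1_x\bw=U_x$. The cartesian equipment $\Sh$ has the shapes as proarrows. Its cells are generated, under the two compositions and pairing, by: identities, associators, unitors and their inverses; the cells $U_\tau$ and the binding cells; projections and cells into $U_\one$; and inverses for the two canonical cells. They are taken modulo the axioms of a cartesian equipment, all of which are equations between such expressions.
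\end{definition}

Thus $\Sh$ is initial among cartesian equipments over $\LL$ with chosen structure. In particular, each model $D$ gives a strict {\em interpretation} $\sem{-}_D:\Sh\to\Prof_D$. We write $\Sh(\zeta,\xi)$ for the set of globular cells $\zeta\to\xi$. The next lemma is an instance of the standard gluing argument.

\begin{lemma}\label{lem:gluing}
Let $M$ be a model, and let $\Phi:\Sh\to\Prof_M$ be a lax double functor which is the identity on objects and arrows. Denote its constraints by $\iota_x:U_x\to\Phi U_x$ and $\mu:\Phi\zeta*\Phi\xi\to\Phi(\zeta*\xi)$. Suppose that $\Phi$ preserves finite products and cartesian cells, and that $\iota_x;\Phi U_\tau=U_\tau;\iota_y$ for all $\tau$. Then there is a unique family of globular cells $\rho_\zeta:\sem\zeta_M\to\Phi\zeta$ that is natural in all cells of $\Sh$ and satisfies $\rho_{U_x}=\iota_x$ and $\rho_{\zeta*\xi}=(\rho_\zeta*\rho_\xi);\mu$.
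\end{lemma}
\begin{proof}
Form the double category whose proarrows are triples $(P,\zeta,\rho:P\to\Phi\zeta)$, and whose cells are pairs of cells over the same arrows commuting with the $\rho$'s. Units and composites are given by $\iota$ and $\mu$. Products are componentwise, since $\Phi$ preserves them. The pairs $(U_\tau,U_\tau)$ are cells by assumption.

Let $\beta:f\fw\Rightarrow U_y$ be the binding cell. Since $\Phi\beta$ is cartesian, there is a unique $\rho:f\fw\to\Phi(f\fw)$ with $\rho;\Phi\beta=\beta;\iota_y$. It commutes with the other binding cell too, as one sees by composing with $\Phi\beta$. This gives companions, and conjoints are obtained in the same way.

We therefore have a cartesian equipment with strict projections to $\Prof_M$ and $\Sh$, and initiality of $\Sh$ yields the family $\rho$. Uniqueness follows by induction on shapes, since naturality in binding cells and projections determines $\rho$ on $f\fw$, $f\bw$ and products.
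\end{proof}

A homomorphism $H:D\to D'$ induces maps $H_\zeta:\sem\zeta_D(a,b)\to\sem\zeta_{D'}(Ha,Hb)$, by applying $H$ to every object and morphism in a representative. These are functorial in $H$. They are the maps given by Lemma~\ref{lem:gluing} for $\Phi\zeta=\sem\zeta_{D'}(H-,H-)$, so they commute with the interpretation of every cell.

\begin{definition}[Uniform transformation]
Let $\zeta,\xi:x\pto y$ be shapes. A {\em uniform transformation} $\theta:\zeta\to\xi$ is a family of natural transformations $\theta_D:\sem\zeta_D\to\sem\xi_D$, one for each model, such that $H_\xi(\theta_D(p))=\theta_{D'}(H_\zeta(p))$ for all homomorphisms $H:D\to D'$ and all elements $p$.
\end{definition}

We denote their collection by $\Unif(\zeta,\xi)$. By the preceding paragraph, interpretation is a map $\Sh(\zeta,\xi)\to\Unif(\zeta,\xi)$.

\section{Deflational theories}\label{sec:theories}

We now give the deflational calculus over an arbitrary base, compare it with that of~\cite{LZ2}, and show that its rules generate all the cells of $\Sh$.

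\subsection{Terms and derivations}

Fix a model $A$. Its objects serve as types, and its morphisms as internal terms.

\begin{definition}[Terms]
Each {\em term} $F$ has a shape $\zeta:x\pto y$, a sort $(a\mid b)$ with $a\in A(x)$ and $b\in A(y)$, and a {\em point} $\pt(F)\in\sem\zeta_A(a,b)$.
\begin{itemize}
\item A morphism $k:f(a)\to b$ gives a {\em forward atom} $(f,k)\fw$ of shape $f\fw$. A morphism $k:a\to f(b)$ gives a {\em backward atom} $(f,k)\bw$ of shape $f\bw$. Each has sort $(a\mid b)$ and point $k$. For $f=1_x$ the two coincide, and we write simply $k$.
\item Terms $F$ and $G$ of shapes $\zeta$ and $\xi$ give a term $F\otimes G$ of shape $\zeta\times\xi$ with point $(\pt F,\pt G)$. If their sorts are $(a\mid b)$ and $(b\mid c)$, they also give a term $F;G$ of shape $\zeta*\xi$ with point $[\pt F,\pt G]$.
\end{itemize}
Terms of the same sort are {\em parallel}. The {\em boundaries} are the terms $f_a=(f,1_{f(a)})\fw$ and $\bar f_a=(f,1_{f(a)})\bw$.
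\end{definition}

By induction on $\zeta$, every element of $\sem\zeta_A(a,b)$ is the point of a term of shape $\zeta$.

\begin{definition}[Structural derivations]
The {\em equational rules} are the following, used in either direction.
\begin{itemize}
\item[(S1)] Associativity and unitality of $;$ and $\otimes$, the interchange law, and naturality of the symmetry: $(F\otimes G);\sigma_{b}\leftrightarrow\sigma_{a};(G\otimes F)$, where $F\otimes G$ has sort $(a\mid b)$.
\item[(S2)] $(f,k)\fw;(g,l)\fw\leftrightarrow(f;g,\ g(k);l)\fw$ and $(f,k)\fw\otimes(g,l)\fw\leftrightarrow(f\times g,(k,l))\fw$, and their mirror images for backward atoms.
\item[(S3)] $(\sigma,k)\bw\leftrightarrow(\sigma^{-1},\sigma^{-1}(k))\fw$.
\end{itemize}
The {\em directed rules} are
\begin{itemize}
\item[(S4)] $k\to f_a;(f,f(k))\bw$, \quad $(f,k)\bw;(f,l)\fw\to(1,\,k;l)\fw$, \quad and \quad $(g,k)\fw\to(f,\tau_a;k)\fw$ for $\tau:f\Rightarrow g$.
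\end{itemize}
A {\em structural derivation} is a finite sequence of applications of these rules to subterms. It is {\em equational} if it does not use (S4).
\end{definition}

Each rule has an associated globular cell of $\Sh$, depending only on the shapes involved and on $\tau$. For (S1) these are the associators and unitors of $*$ and $\times$, the interchanger, and the mate of the symmetry $\zeta\times\xi\Rightarrow\xi\times\zeta$. For (S2) and (S3) they are the canonical isomorphisms between two companions, or two conjoints, of one arrow. For (S4) they are $\eta_f$, $\varepsilon_f$ and the mate of $U_\tau$.

Placing these cells in context and composing, we obtain the {\em cell} of a structural derivation. Any composite formed in this way from the cells of (S1)--(S3) and their inverses is called a {\em structural isomorphism}. Inspection of the rules shows that the cell $\alpha$ of a derivation $F\to G$ satisfies
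\begin{equation}\label{eq:points}
\sem\alpha_A(\pt F)=\pt G.
\end{equation}

\begin{definition}[Theory]
A {\em deflational theory} $(A,\mathcal R,\mathcal E)$ consists of a model $A$, a set $\mathcal R$ of additional rules between parallel terms, and a set $\mathcal E$ of pairs of parallel derivations. Derivations may now use $\mathcal R$. {\em Provable equality} is the least equivalence relation on derivations, compatible with concatenation and with contexts, that
\begin{itemize}
\item identifies parallel structural derivations with the same cell,
\item lets steps in disjoint subterms commute, and
\item contains $\mathcal E$.
\end{itemize}
The theory is {\em minimal} if $\mathcal R$ and $\mathcal E$ are empty.
\end{definition}

In a minimal theory, then, two parallel derivations are provably equal exactly when their cells are equal by the axioms of Definition~\ref{def:free}.

\subsection{Comparison with the strict calculus}\label{subsec:strict}

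Let $\mathcal T$ be a deflational theory in the sense of~\cite[Section~3.1]{LZ2}. Let $\mathcal X$ be the free category on its graph of layers, and put $\LL=\Fim(\mathcal X)$. The internal types and terms of $\mathcal T$, modulo its equations, form a model $A$. We read naturality of copying and discarding as applying to opfibrational terms, and its mirror image as applying to fibrational terms. This is the reading under which the projection to the base in~\cite{LZ2} is well defined.

The sliding equations of $\mathcal T$ move all internal parts of an opfibrational term to its right end. The other structural opfibrational equations are the defining equations of $\Fim(\mathcal X)$. So opfibrational terms reduce to forward atoms, which combine by (S2). Dually, fibrational terms reduce to backward atoms. Rule (S3) says that the two kinds share their symmetries, and (S1) supplies the remaining laws of a symmetric strict monoidal category. The structural 2-cells of $\mathcal T$ are instances of (S4), and the other instances are obtained from them by nesting and sliding.

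Now let $\mathcal R$ consist of the generating 2-cells of $\mathcal T$, together with its non-internal 1-equations in both directions. Then a 2-term $F\to G$ exists in $\mathcal T$ if and only if a derivation $F\to G$ does. If all the 1-equations of $\mathcal T$ are internal, then $F=G$ in $\mathcal T$ if and only if there is an equational derivation $F\to G$.

The calculi differ in that~\cite{LZ2} treats equational derivations as identities. The next proposition shows why we do not. It is not used in later proofs.

\begin{proposition}\label{prop:strict}
Let $\mathcal T$ have one layer $\omega$, one colour $c$, and nothing else. Let $e:\omega\to\one$, and put $s_n=\bar e_{c^n};e_{c^n}$. The equation $s_0=s_1$ holds in every deflational model in the sense of~\cite{LZ2}, but is not derivable in $\mathcal T$. Hence $\mathcal T$ is not complete for split monoidal deflations.
\end{proposition}
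\begin{proof}
A monoidal deflation~\cite[Section~5]{LZ2} is a strict monoidal 2-category lying over a 2-category of zigzags. For each 1-cell $F$, and each 2-cell $\alpha$ out of its image, there is a chosen 2-cell $\varphi(F,\alpha)$ out of $F$. Three of the axioms are that
\[
\varphi(F,1)=1_F,\qquad \varphi(F;F',\alpha*\alpha')=\varphi(F,\alpha)*\varphi(F',\alpha'),
\]
and that the codomain of $\varphi(\bar f_a;f_a,\varepsilon_f)$ is an identity. It follows that $\varphi(s_0;s_1,\ \varepsilon_e*1)$ has codomain $s_1$, while $\varphi(s_1;s_0,\ \varepsilon_e*1)$ has codomain $s_0$. But endomorphisms of the unit of a monoidal category commute, so $s_0;s_1=s_1;s_0$. Hence $s_0=s_1$.

For the second claim, interpret $c^n$ as the set $\{0,1\}^n$. Interpret the forward boundaries by concatenation, the empty word, diagonals and terminal maps, viewed as $0$--$1$ matrices. Interpret the backward boundaries by the transposed matrices. All the structural 1-equations hold in the symmetric strict monoidal category of matrices over $\mathbb N$, and $s_n$ evaluates to $2^n$.
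\end{proof}

\begin{remark}
The set $\sem{e\bw*e\fw}_D$ consists of the connected components of $D(\omega)$. The equational derivation that commutes two scalars acts on pairs of components by swapping them. Thus it cannot be soundly treated as an identity, even when the two scalars are the same term.
\end{remark}

\subsection{Lifting cells to derivations}

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item For a term $F$ and a composable morphism $k$ of $A$, there is a term $F\cdot k$ of the same shape as $F$, and an equational derivation $F;k\to F\cdot k$ whose cell is the unitor. The same holds on the left.
\item Two parallel terms with the same shape and the same point are joined by an equational derivation whose cell is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on the shape. In (1), for an atom use (S2). For $F;G$, reassociate and apply the hypothesis to $G$. For $F\otimes G$, split $k$ into its two components by (S2), interchange, and apply the hypothesis to both factors. The cell is the unitor, by coherence for $*$ and pseudofunctoriality of $\times$. By~\eqref{eq:points}, we have $\pt(F\cdot k)=\pt(F)\cdot k$.

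In (2), the cases of atoms and products are immediate. For the shape $\zeta*\xi$, the hypothesis deals with terms $F;G$ having the same pair $(\pt F,\pt G)$. It remains to treat the generating relation of the coend, for which we use
\[
(F\cdot k);G\ \leftrightarrow\ (F;k);G\ \leftrightarrow\ F;(k;G)\ \leftrightarrow\ F;(k\cdot G).
\]
The cell of this derivation is the identity by the triangle axiom.
\end{proof}

\begin{proposition}\label{prop:lifting}
Let $F$ and $G$ be parallel terms of shapes $\zeta$ and $\xi$. Every $\alpha\in\Sh(\zeta,\xi)$ satisfying~\eqref{eq:points} is the cell of a structural derivation $F\to G$. If $\alpha$ is a structural isomorphism, the derivation can be taken equational.
\end{proposition}
\begin{proof}
Call a globular cell $\alpha:\zeta\to\xi$ {\em realisable} if every term of shape $\zeta$ is the source of some derivation with cell $\alpha$. By~\eqref{eq:points} and Lemma~\ref{lem:normal}(2), the target can then be adjusted to any term with the right point. So it suffices to show that all globular cells are realisable, and that structural isomorphisms are realisable by equational derivations. Realisable cells are closed under $;$, $*$ and $\times$.

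{\em The cells of the rules are realisable.} Read from left to right, each rule applies to every term of its source shape, with two exceptions. The unit laws for $;$ are covered by Lemma~\ref{lem:normal}(1). For naturality of the symmetry, every point of shape $(\zeta\times\xi)*\sigma\fw$ is the point of a term $(F\otimes G);\sigma_b$, because $\sigma$ is invertible. We can pass to that term by Lemma~\ref{lem:normal}(2).

Next let $\alpha:\zeta\to\xi$ be the cell of an equational rule, and let $G$ have shape $\xi$. Choose $F$ with point $\sem\alpha_A^{-1}(\pt G)$. We have just obtained an equational derivation $F\to G$ with cell $\alpha$, and its reverse realises $\alpha^{-1}$. This proves the claim about structural isomorphisms.

{\em All cells are realisable.} Let $\mathbb D$ be the class of cells $\alpha$ for which $\alpha^\sharp$ is realisable. A globular cell lies in $\mathbb D$ exactly when it is realisable. Up to associators and unitors, we have the following.
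\begin{itemize}
\item $(\alpha;\beta)^\sharp$ is $\alpha^\sharp;(1*\beta^\sharp*1)$ followed by cells of (S2).
\item $(\alpha*\beta)^\sharp$ is $\alpha^\sharp*\beta^\sharp$ followed by a whiskered counit.
\item $(\alpha\times\beta)^\sharp$ is $\alpha^\sharp\times\beta^\sharp$ followed by inverse interchangers and cells of (S2).
\item If $\alpha$ is a binding cell, then $\alpha^\sharp$ is an identity or a unit $\eta_f$.
\item If $\alpha$ is $U_\tau$ or a symmetry, then $\alpha^\sharp$ is a whiskered unit followed by the whiskered mate of $\alpha$.
\end{itemize}
Thus $\mathbb D$ is closed under $;$, $*$ and $\times$. It contains the symmetries, and all the generators in Definition~\ref{def:free} except possibly the projections and the cells $!_\zeta:\zeta\Rightarrow U_\one$.

We show by induction on $\zeta$ that $\mathbb D$ contains $!_\zeta$ and the diagonal $\Delta_\zeta:\zeta\Rightarrow\zeta\times\zeta$. For $\zeta=f\fw$, the cell $!_\zeta$ is a binding cell followed by $U_!$. The diagonal is the cell $f\fw\Rightarrow(f\times f)\fw$ pasted from binding cells and $U_\Delta$, followed by the inverse of a cell of (S2). The case of $f\bw$ is the mirror image. For $\zeta*\xi$, the two cells are $!_\zeta*!_\xi$ followed by a unitor, and $\Delta_\zeta*\Delta_\xi$ followed by the interchanger. For $\zeta\times\xi$, they are $!_\zeta\times!_\xi$ followed by a unitor, and $\Delta_\zeta\times\Delta_\xi$ followed by the symmetry of the middle factors. Each formula for a diagonal is checked by composing with the two projections.

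Finally, the projections are $1\times{!}$ and ${!}\times1$ followed by unitors, and $\langle\alpha,\beta\rangle=\Delta_\zeta;(\alpha\times\beta)$. So $\mathbb D$ contains every cell of $\Sh$.
\end{proof}

\section{Generic comonads}\label{sec:comonads}

Given a composite of shapes, we now construct a comonad in $\Sh$ that carries a generic element of it. We then turn the comonad into a model.

Let $E:X\pto X$ be a comonad, with counit $\nu:E\to U_X$ and comultiplication $\delta:E\to E*E$. The {\em convolution} of cells $\phi:E\Rightarrow R$ over $(s,t)$ and $\psi:E\Rightarrow S$ over $(t,t')$ is $\phi\star\psi=\delta;(\phi*\psi)$. It is associative, with units $\nu;U_s$. An element $\gamma\in\sem E_D(c,c)$ is {\em group-like} if $\sem\nu(\gamma)=1_c$ and $\sem\delta(\gamma)=[\gamma,\gamma]$. In that case
\begin{equation}\label{eq:grouplike}
\sem{\phi\star\psi}(\gamma)=\big[\sem\phi(\gamma),\sem\psi(\gamma)\big].
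\end{equation}

\subsection{The graph of a proarrow}

Our first lemma is the formal version of the fact that a representable functor has a one-point colimit.

\begin{lemma}\label{lem:contraction}
Let $Q:w\pto y$ and $s:w\to v$. If $\langle k_1,k_2\rangle:K\Rightarrow U_v\times Q$ is cartesian over $(\langle s,1\rangle,1)$, then $k_2$ is opcartesian. The same holds for $Q:y\pto w$ and a cartesian cell over $(1,\langle s,1\rangle)$, and with the two factors in either order.
\end{lemma}
\begin{proof}
The binding cell $\beta:U_v\Rightarrow{!}\fw$ is opcartesian, hence so is $\beta\times1_Q$. Put $K'=({!}\fw\times Q)[\langle s,1\rangle,1]$. Whiskering $\beta\times1_Q$ with $\langle s,1\rangle\fw$ gives an opcartesian cell $K\Rightarrow K'$, by Lemma~\ref{lem:cells}(1). The projection ${!}\fw\times Q\Rightarrow Q$ is cartesian, being the product of the cartesian cell ${!}\fw\Rightarrow U_\one$ with $1_Q$. So the composite $K'\Rightarrow{!}\fw\times Q\Rightarrow Q$ is cartesian and globular, hence invertible. The composite $K\Rightarrow K'\to Q$ is $k_2$, which is therefore opcartesian. The other cases follow by symmetry.
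\end{proof}

Fix a shape $R:X\pto z$. Put $W=X\times z$, with projections $\pi$ and $\pi'$. For $P:X\pto X$ and $S:X\pto z$, define
\[
N(P,S)=(P\times S\times U_z)[\Delta\times1,\ 1\times\Delta]:W\pto W,\qquad \Gamma=N(U_X,R).
\]
In a model, $N(P,S)\big((c,b),(c',b')\big)$ is $P(c,c')\times S(c,b')\times\hom(b,b')$. Write $\langle p_1,p_2,p_3\rangle$ for the cartesian cell from $N(P,S)$ to $P\times S\times U_z$. Its components lie over $(\pi,\pi)$, $(\pi,\pi')$ and $(\pi',\pi')$, and a globular cell into $N(P,S)$ amounts to three cells of these types. For $\Gamma$, call the components $q_1,q_2,q_3$.

We shall perform these restrictions in two stages. Let
\[
\beta:B=(P\times S)[\Delta,1]\Rightarrow P\times S,\qquad \kappa:C=(R\times U_z)[1,\Delta]\Rightarrow R\times U_z
\]
be the cartesian cells. Then $\langle p_1,p_2,p_3\rangle=p;(\beta\times1)$ and $\langle q_1,q_2,q_3\rangle=q;(1\times\kappa)$ for cartesian cells
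\[
p:N(P,S)\Rightarrow B\times U_z\ \text{ over }(1,1\times\Delta),\qquad q:\Gamma\Rightarrow U_X\times C\ \text{ over }(\Delta\times1,1).
\]

Let $\mathcal K$ be the category of shapes $K:W\pto W$ equipped with an {\em augmentation} $\nu_K:K\to U_W$, and globular cells preserving it. It is monoidal under $*$, and its unit is terminal. So there are projections
\[
\pr_1=1*\nu_{K'}:K*K'\to K,\qquad \pr_2=\nu_K*1:K*K'\to K'.
\]
A cell $\nu_P:P\to U_X$ gives $N(P,S)$ the augmentation $\langle p_1;\nu_P,\ p_3\rangle$. Let $\mathcal N$ be the class of objects of $\mathcal K$ isomorphic to one of these. It contains $\Gamma$. Note that a morphism $K\to\Gamma$ in $\mathcal K$ is just a cell $K\Rightarrow R$ over $(\pi,\pi')$, since its other two components are prescribed by $\nu_K$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item The cell $q_2:\Gamma\Rightarrow R$ is opcartesian.
\item If $K\in\mathcal N$, then $\Gamma*K\in\mathcal N$, and $(\pr_1,\pr_2)$ exhibits $\Gamma*K$ as the product of $\Gamma$ and $K$ in $\mathcal K$. In every model, the interpretations of these two projections are jointly injective.
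\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cell $q_2$ is the second component of $q$ followed by the first component of $\kappa$. Both are opcartesian by Lemma~\ref{lem:contraction}.

(2) We may take $K=N(P,S)$. The composite
\[
\Gamma*K\overset{q*p}{\Longrightarrow}(U_X\times C)*(B\times U_z)\cong B\times C\overset{\beta\times\kappa}{\Longrightarrow}P\times S\times R\times U_z
\]
is cartesian, by Lemma~\ref{lem:cells}(1) and (3). Its four components are
\[
q_1*p_1=\pr_2;p_1,\qquad q_1*p_2=\pr_2;p_2,\qquad q_2*p_3=\pr_1;q_2,\qquad q_3*p_3=\pr_2;p_3,
\]
where we used $q_1=\nu_\Gamma;U_\pi$, $q_3=\nu_\Gamma;U_{\pi'}$ and $p_3=\nu_K;U_{\pi'}$. Hence a globular cell $K'\to\Gamma*K$ is the same as a globular cell $K'\to K$ together with a cell $K'\Rightarrow R$ over $(\pi,\pi')$. The augmentation of $\Gamma*K$ is $\pr_2;\nu_K$, so the cell into $\Gamma*K$ preserves augmentations exactly when the cell into $K$ does. This is the universal property of the product.

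The same description shows that $\Gamma*K\cong N\big(P,(S\times R)[\Delta,\Delta]\big)$ in $\mathcal K$. Finally, interpretation preserves products and cartesian cells. So an element of $\sem{\Gamma*K}$ is determined by the four components above, each of which factors through $\pr_1$ or $\pr_2$.
\end{proof}

\subsection{The comonad of a composite}

Let $R_i:x_{i-1}\pto x_i$ be shapes, for $1\le i\le n$. A {\em chain} in a model $D$ consists of objects $a_i\in D(x_i)$ for $0\le i\le n$, and elements $r_i\in\sem{R_i}_D(a_{i-1},a_i)$. Put $X=x_0\times\dots\times x_n$, with projections $\pi_i$.

\begin{proposition}\label{prop:comonad}
There are a comonad $E$ on $X$ and cells $h_i:E\Rightarrow R_i$ over $(\pi_{i-1},\pi_i)$ such that:
\begin{enumerate}
\item the cell $h=h_1\star\dots\star h_n:E\Rightarrow R_1*\dots*R_n$ is opcartesian;
\item for every chain $(a_i,r_i)$ in a model $D$, there is a group-like $\gamma\in\sem E_D(c,c)$, where $c=(a_0,\dots,a_n)$, with $\sem{h_i}(\gamma)=r_i$ for all $i$.
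\end{enumerate}
\end{proposition}
\begin{proof}
For $n=0$, take $E=U_{x_0}$, so that $h$ is the identity, and take $\gamma=1_{a_0}$. Suppose the claim holds for $n$, and let $R_{n+1}:x_n\pto z$. We use the notation of the previous subsection for $R=R_{n+1}[\pi_n,1]$, and denote the cartesian cell $R\Rightarrow R_{n+1}$ by $\chi$.

{\em The comonad.} The product $V=E\times U_z$ is a comonad on $W$, and the projection $\varpi:V\Rightarrow E$ commutes with counits and comultiplications. With $\top=U_\one[!,!]$, we have $V\cong N(E,\top)$ and $V*V\cong N(E*E,\top)$ in $\mathcal K$. By Lemma~\ref{lem:graph}(2), $\Gamma*K$ is therefore a product in $\mathcal K$ whenever $K$ is one of
\[
\Gamma,\qquad V,\qquad \Gamma*\Gamma,\qquad \Gamma*V,\qquad V*V.
\]
In particular, the diagonal $\delta_\Gamma:\Gamma\to\Gamma*\Gamma$ makes $\Gamma$ a comonad. Define $\lambda:V*\Gamma\to\Gamma*V$ by $\lambda;\pr_1=\pr_2$ and $\lambda;\pr_2=\pr_1$. These are the two counit axioms of a distributive law. The remaining axioms are
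\[
\lambda;(\delta_\Gamma*1)=(1*\delta_\Gamma);(\lambda*1);(1*\lambda),\qquad
\lambda;(1*\delta_V)=(\delta_V*1);(1*\lambda);(\lambda*1).
\]
The first is an equation between maps into the triple product $\Gamma*\Gamma*V$. By the counit laws, both sides have components $(\pr_2,\pr_2,\pr_1)$. The second is an equation between maps into the product of $\Gamma$ and $V*V$, and both sides have components $(\pr_2,\ \pr_1;\delta_V)$.

By Beck's theorem on distributive laws~\cite{Beck}, $E'=V*\Gamma$ is a comonad with comultiplication $\delta'=(\delta_V*\delta_\Gamma);(1*\lambda*1)$, and $\pr_1:E'\to V$ is a morphism of comonads. The counit laws also give
\begin{equation}\label{eq:split}
\delta';(\pr_1*\pr_2)=1_{E'}.
\end{equation}
Put $h'_i=\pr_1;\varpi;h_i$ for $i\le n$, and $h'_{n+1}=\pr_2;q_2;\chi$.

{\em Property (1).} We have $h'_1\star\dots\star h'_n=\pr_1;\varpi;h$. Hence, by~\eqref{eq:split},
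\[
h'_1\star\dots\star h'_{n+1}=(\varpi*q_2);(h*\chi).
\]
The cell $h*\chi$ is opcartesian by Lemma~\ref{lem:cells}(2). Factor $\varpi=\varpi';\chi'$, where $\chi':E[1,\pi]\Rightarrow E$ is cartesian and $\varpi'$ lies over $(\pi,1)$. Pairing $\varpi'$ with the projection $V\Rightarrow U_z$ gives a cell $V\Rightarrow E[1,\pi]\times U_z$ over $(1,\langle1,\pi'\rangle)$. This cell is cartesian, because its composite with $\chi'\times1$ is the identity. So $\varpi'$ is opcartesian by Lemma~\ref{lem:contraction}. Now
\[
\varpi*q_2=(\varpi'*1_\Gamma);(\chi'*q_2).
\]
The first factor is opcartesian by Lemma~\ref{lem:cells}(1). The second is opcartesian by Lemmas~\ref{lem:graph}(1) and~\ref{lem:cells}(2).

{\em Property (2).} Take a chain of length $n+1$, put $b=a_{n+1}$, and let $\gamma$ be the element given by its first $n$ links. Let $\gamma_V=(\gamma,1_b)$. Let $\gamma_\Gamma$ be the element of $\sem\Gamma_D\big((c,b),(c,b)\big)$ with components $(1_c,r_{n+1},1_b)$. Both have the identity as augmentation, so the projections of any class formed from two of them are its two entries. Joint injectivity in Lemma~\ref{lem:graph}(2) then gives
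\[
\sem{\delta_\Gamma}(\gamma_\Gamma)=[\gamma_\Gamma,\gamma_\Gamma],\qquad \sem\lambda[\gamma_V,\gamma_\Gamma]=[\gamma_\Gamma,\gamma_V].
\]
Since $\gamma_V$ is group-like, it follows that $\gamma'=[\gamma_V,\gamma_\Gamma]$ is group-like. By construction, $\sem{h'_i}(\gamma')=r_i$ for all $i\le n+1$.
\end{proof}

\subsection{The model of a comonad}

\begin{proposition}\label{prop:kleisli}
Let $E$ be a comonad on $X$ in $\Sh$. There is a model $M$ in which the objects of $M(x)$ are the arrows $X\to x$, and the morphisms $s\to t$ are the cells $E\Rightarrow U_x$ over $(s,t)$. There are functions $\rho_\xi$, from $\sem\xi_M(s,t)$ to the set of cells $E\Rightarrow\xi$ over $(s,t)$, with the following properties.
\begin{enumerate}
\item Each $\rho_{U_x}$ is the identity, $\rho[p,p']=\rho(p)\star\rho(p')$, and $\rho(\sem\alpha_M(p))=\rho(p);\alpha$ for every cell $\alpha$.
\item Every group-like $\gamma\in\sem E_D(c,c)$ determines a homomorphism $H:M\to D$ with $H(s)=s(c)$ and $H_\xi(p)=\sem{\rho_\xi(p)}_D(\gamma)$.
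\end{enumerate}
\end{proposition}
\begin{proof}
Composition in $M(x)$ is convolution. An arrow $f$ acts by $s\mapsto s;f$ and $\phi\mapsto\phi;U_f$. A 2-cell $\tau:f\Rightarrow g$ has components $\tau_s=\nu;U_s;U_\tau$. These are natural, since for $\phi:s\to t$ the counit laws give
\begin{equation}\label{eq:tau}
(\phi;U_f)\star\tau_t=\phi;U_\tau=\tau_s\star(\phi;U_g).
\end{equation}
The axioms for the cells $U_\tau$ make $M$ a 2-functor. It preserves products because $U$ does.

Let $\Phi\xi(s,t)$ be the set of cells $E\Rightarrow\xi$ over $(s,t)$. Convolution makes $\Phi\xi$ a profunctor, and the cells of $\Sh$ act by postcomposition. By associativity, convolution descends to cells $\Phi\zeta*\Phi\xi\to\Phi(\zeta*\xi)$. So $\Phi:\Sh\to\Prof_M$ is a lax double functor, whose unit constraints are identities. It preserves products and cartesian cells by their universal properties, and it respects the cells $U_\tau$ by~\eqref{eq:tau}. Lemma~\ref{lem:gluing} now gives $\rho$ and (1).

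For (2), put $H(s)=s(c)$ and $H(\phi)=\sem\phi_D(\gamma)$. This is a homomorphism by~\eqref{eq:grouplike} and the equation $\sem\nu(\gamma)=1_c$. By (1) and~\eqref{eq:grouplike}, the maps $p\mapsto\sem{\rho_\xi(p)}_D(\gamma)$ satisfy the conditions of Lemma~\ref{lem:gluing} for the lax functor $\xi\mapsto\sem\xi_D(H-,H-)$. So do the maps $H_\xi$, and the two families agree by uniqueness.
\end{proof}

\section{Profunctor semantics of layered theories}\label{sec:semantics}

We now prove full completeness, first for shapes and then for terms. We then treat arbitrary theories and decidability.

\subsection{Generic models}

A {\em zigzag} is a shape $\zeta=R_1*\dots*R_n$ with $n\geq1$ and $R_i=f_i\fw*g_i\bw$, where $f_i:x_{i-1}\to y_i$ and $g_i:x_i\to y_i$. Every shape is isomorphic in $\Sh$ to a zigzag. This is clear for $f\fw$, $f\bw$ and composites. For a product, pad the two zigzags with identities to the same length, then use the interchanger and the cells of (S2).

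The cartesian cells $R_i\Rightarrow U_{y_i}$ identify a chain for $\zeta$ with a family of objects $a_i$ and morphisms $r_i:f_i(a_{i-1})\to g_i(a_i)$. The category of models is locally presentable, and the functor sending a model to its set of chains preserves limits and filtered colimits. This functor is therefore representable~\cite{AR}.

\begin{definition}[Generic model]
The {\em generic model} $D_\zeta$ of a zigzag $\zeta$ is the model representing its chains. We denote its universal chain by $(\mathbf a_i,\mathbf r_i)$, and put $\mathbf r=[\mathbf r_1,\dots,\mathbf r_n]\in\sem\zeta_{D_\zeta}(\mathbf a_0,\mathbf a_n)$.
\end{definition}

For $\LL=\Fim(\mathcal X)$, this is the system of strict monoidal categories freely generated by finitely many objects and morphisms, namely the components of the $\mathbf a_i$ and the $\mathbf r_i$.

\begin{theorem}\label{thm:shapes}
For all shapes $\zeta,\xi:x\pto y$, interpretation is a bijection $\Sh(\zeta,\xi)\cong\Unif(\zeta,\xi)$. If $\zeta$ is a zigzag, then evaluation at $\mathbf r$ gives a further bijection
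\[
\Unif(\zeta,\xi)\cong\sem\xi_{D_\zeta}(\mathbf a_0,\mathbf a_n).
\]
\end{theorem}
\begin{proof}
We may assume that $\zeta$ is a zigzag. Every element of $\sem\zeta_D(a,b)$ is represented by a chain, and is thus the image of $\mathbf r$ under a homomorphism $D_\zeta\to D$. So a uniform transformation is determined by its value at $\mathbf r$. It remains to show that the composite
\[
\Sh(\zeta,\xi)\to\sem\xi_{D_\zeta}(\mathbf a_0,\mathbf a_n),\qquad \alpha\mapsto\sem\alpha(\mathbf r),
\]
is bijective.

Take $E$, $h_i$ and $h$ from Proposition~\ref{prop:comonad}, and $M$ and $\rho$ from Proposition~\ref{prop:kleisli}. Composing $h_i$ with the cartesian cell $R_i\Rightarrow U_{y_i}$ gives a morphism $f_i(\pi_{i-1})\to g_i(\pi_i)$ in $M$. These morphisms form a chain, which is classified by a homomorphism $J:D_\zeta\to M$. By Proposition~\ref{prop:kleisli}(1), the cells $\rho(J_{R_i}\mathbf r_i)$ and $h_i$ have the same composite with that cartesian cell, so they are equal. Hence $\rho(J_\zeta\mathbf r)=h$, and for every $\alpha\in\Sh(\zeta,\xi)$ we obtain
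\[
\rho\big(J_\xi(\sem\alpha(\mathbf r))\big)=h;\alpha .
\]
Since $h$ is opcartesian, $h;\alpha$ determines $\alpha$. This proves injectivity.

For surjectivity, let $p\in\sem\xi_{D_\zeta}(\mathbf a_0,\mathbf a_n)$. The cell $\rho(J_\xi p):E\Rightarrow\xi$ lies over $(\pi_0,\pi_n)$, so it equals $h;\alpha$ for some globular $\alpha:\zeta\to\xi$. Let $\gamma$ be a group-like element for the universal chain, as in Proposition~\ref{prop:comonad}(2), and let $H:M\to D_\zeta$ be the homomorphism it determines. Then $H(J\mathbf a_i)=\mathbf a_i$ and $H(J\mathbf r_i)=\sem{h_i}(\gamma)=\mathbf r_i$. So $J;H$ fixes the universal chain, and is therefore the identity. Using Proposition~\ref{prop:kleisli}(2) and~\eqref{eq:grouplike}, we conclude that
\[
p=H_\xi(J_\xi p)=\sem{h;\alpha}(\gamma)=\sem\alpha[\mathbf r_1,\dots,\mathbf r_n]=\sem\alpha(\mathbf r).\qedhere
\]
\end{proof}

\begin{example}
For one strict monoidal layer, the generic model of $\zeta=e\bw*e\fw$ is the discrete monoid $\mathbb N$. Hence $\Sh(\zeta,\zeta)\cong\mathbb N$. The $n$th cell sends the connected component of $a$ to that of $a^{\otimes n}$.
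\end{example}

\subsection{Minimal theories}

We can now state the main theorem.

\begin{theorem}[Full completeness]\label{thm:main}
Let $A$ be a model of a base $\LL$, and let $F$ and $G$ be parallel terms over $A$, of shapes $\zeta$ and $\xi$.
\begin{enumerate}
\item Interpretation is a bijection from the derivations $F\to G$ of the minimal theory on $A$, modulo provable equality, to the set
\[
\{\theta\in\Unif(\zeta,\xi)\mid\theta_A(\pt F)=\pt G\}.
\]
\item There is an equational derivation $F\to G$ if and only if some structural isomorphism $\zeta\to\xi$ takes $\pt F$ to $\pt G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By~\eqref{eq:points} and Proposition~\ref{prop:lifting}, the derivations modulo provable equality are in bijection with the cells $\alpha\in\Sh(\zeta,\xi)$ that take $\pt F$ to $\pt G$. Part (1) now follows from Theorem~\ref{thm:shapes}. Part (2) follows from~\eqref{eq:points} and the second claim of Proposition~\ref{prop:lifting}.
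\end{proof}

By uniformity, $\theta$ preserves the point in $A$ exactly when it does so under every interpretation $A\to D$ of the internal terms. The translation of Subsection~\ref{subsec:strict} therefore gives the following.

\begin{corollary}\label{cor:strict}
Let $\mathcal T$ be a deflational theory in the sense of~\cite{LZ2}, with internal 1-equations and no generating 2-cells. There is a 2-term $F\to G$ in $\mathcal T$ if and only if some uniform transformation takes the point of $F$ to the point of $G$ in every strict opindexed monoidal category modelling $\mathcal T$. Moreover, $F=G$ in $\mathcal T$ if and only if this transformation can be chosen to be a structural isomorphism.
\end{corollary}

\subsection{Arbitrary theories}

Natural transformations cannot interpret additional rules faithfully. For instance, all rules from the empty diagram to itself would be identified, as $U_\one$ is terminal. Lobski and Zanasi ask which 2-cells should be added to the profunctor semantics in order to separate theories~\cite[Section~6.3]{LZ2}. A formal consequence of Theorem~\ref{thm:main} is that one may keep the 1-cells and the structural 2-cells concrete, and add the rest abstractly.

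For a model $D$, let $\mathcal P_D(a,b)$ be the category whose objects are the pairs $(\zeta,p)$ with $p\in\sem\zeta_D(a,b)$, and whose morphisms are the point-preserving uniform transformations. The operations $*$ and $\times$ are functors on these categories.

\begin{definition}[Profunctor model]
A {\em profunctor model} of a theory $(A,\mathcal R,\mathcal E)$ consists of:
\begin{itemize}
\item a homomorphism $H:A\to D$, so that a term $F$ of shape $\zeta$ denotes the pair $(\zeta,H_\zeta(\pt F))$;
\item identity-on-objects functors $\mathcal P_D(a,b)\to\mathcal Q(a,b)$, and extensions of the functors $*$ and $\times$ to the categories $\mathcal Q(a,b)$;
\item for each rule in $\mathcal R$, a morphism of $\mathcal Q$ between the denotations of its two sides.
\end{itemize}
The induced interpretation of derivations is required to satisfy $\mathcal E$.
\end{definition}

\begin{theorem}\label{thm:general}
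In any deflational theory, there is a derivation $F\to G$ if and only if every profunctor model has a morphism from the denotation of $F$ to that of $G$. Two parallel derivations are provably equal if and only if they agree in every profunctor model.
\end{theorem}
\begin{proof}
Soundness is immediate from the definitions. For completeness, take $D=A$ and $H=1$, and choose a term for each pair $(\zeta,p)$. Let the morphisms of $\mathcal Q$ be the derivations between the chosen terms, modulo provable equality.

By Lemma~\ref{lem:normal}(2), any two terms for the same pair are joined by a structural derivation with identity cell. It is unique up to provable equality, and such derivations are closed under concatenation and contexts. Conjugating by them, we may regard any derivation as a morphism of $\mathcal Q$. In particular, $;$ and $\otimes$ induce functors $*$ and $\times$ on $\mathcal Q$. Theorem~\ref{thm:main}(1) gives functors $\mathcal P_A(a,b)\to\mathcal Q(a,b)$ that preserve them.

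Interpret each rule in $\mathcal R$ by its own class. Then every derivation is interpreted by its own class, which proves both claims.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{thm:undecidable}
Consider the minimal theory with one strict monoidal layer and no colours or generators. There is a fixed term $F$ for which both of the following problems are undecidable:
\begin{enumerate}
\item given a term $G$, whether there is a derivation $F\to G$ (equivalently, a 2-term in the calculus of~\cite{LZ2});
\item given two parallel derivations out of $F$, whether they are provably equal.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $\LL$ is the Lawvere theory of monoids, with generating object $\omega$ and unit $u:\one\to\omega$. The model $A$ is terminal, so there is exactly one term of each shape, and all points are preserved.

By the Novikov--Boone theorem~\cite[Chapter~12]{Rotman}, some finitely presented group $\Pi$ has undecidable word problem. Adding letters for inverses, present it as a monoid with $n$ generators and relations $w_1=\dots=w_m=1$. A word is an arrow $\omega^n\to\omega$. Put $w=\langle w_1,\dots,w_m\rangle$ and $u^m=\langle u,\dots,u\rangle:\one\to\omega^m$, and let $F$ be the term of shape
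\[
\zeta=\big((1\times u^m)\fw*\langle1,w\rangle\bw\big)*\big(w\fw*(u^m)\bw\big):\omega^n\pto\one .
\]
Its generic model is the strict monoidal category $\mathcal C$ freely generated by objects $a_i$ and $b_i$, for $1\le i\le n$, and morphisms
\[
a_i\to b_i,\qquad I\to w_j(b),\qquad w_j(b)\to I .
\]
Let $v$ be a word. If $v=1$ in $\Pi$, then inserting and deleting relators gives a morphism $v(a)\to v(b)\to I$. Conversely, there is a strict monoidal functor from $\mathcal C$ to the discrete category $\Pi$ sending $a_i$ and $b_i$ to the $i$th generator. So if $v(a)$ and $I$ lie in one connected component of $\mathcal C$, then $v=1$ in $\Pi$.

For (1), Theorem~\ref{thm:shapes} gives $\Sh(\zeta,v\fw*u\bw)\cong\mathcal C(v(a),I)$. By Theorem~\ref{thm:main}, the term of shape $v\fw*u\bw$ is therefore derivable from $F$ if and only if $v=1$ in $\Pi$.

For (2), let $e:\omega\to\one$ and $!:\omega^n\to\one$, and put $\xi={!}\fw*e\bw*e\fw$. In the generic model, $\xi$ denotes the set of connected components of $\mathcal C$. The shape ${!}\fw$ is terminal among shapes $\omega^n\pto\one$, so we may fix a derivation from $F$ to the term of that shape. Extend it to a derivation $d_v$ through the shapes
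\[
{!}\fw\ \cong\ v\fw*e\fw\ \xrightarrow{\ 1*\eta_e*1\ }\ v\fw*e\fw*e\bw*e\fw\ \cong\ \xi .
\]
This derivation is computable from $v$, and its cell sends $\mathbf r$ to the component of $v(a)$. By Theorem~\ref{thm:shapes}, $d_v$ is provably equal to the derivation for the empty word if and only if $v=1$ in $\Pi$.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

The structural rules of deflational theories express exactly what can be done to pointed profunctors uniformly in the model. We close by placing this result among its predecessors, and by noting what it leaves open.

\subsection{Related work}

\paragraph{Layered theories and internal string diagrams.}
The calculus is due to Lobski and Zanasi~\cite{LZ0,LZ1,LZ2}, and descends from the internal string diagrams of Bartlett, Douglas, Schommer-Pries and Vicary~\cite{BDSV}. Interpretations in (pointed) profunctors are given by Rom\'an~\cite{Roman}, Hu and Vicary~\cite{HV}, Braithwaite and Rom\'an~\cite{BR}, and in~\cite{LZ0}. We know of no earlier completeness or definability theorem for that interpretation. Proposition~\ref{prop:strict} concerns only the deflational theorem of~\cite{LZ2}, and not its (op)fibrational counterparts.

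\paragraph{Cartesian bicategories.}
Cartesian equipments are a double-categorical form of the cartesian bicategories of~\cite{CKWW}. The proarrow $\Gamma$ is the comonad $G(R)$ of Lack, Walters and Wood~\cite{LWW}. They prove Lemma~\ref{lem:graph}(1), and that composites of augmented endomorphisms are products, under the assumption that all objects are Frobenius and separable. Related constructions for equipments appear in~\cite{Aleiferi,HN}. Both assumptions fail for profunctors. Lemma~\ref{lem:graph}(2) isolates the products that survive without them, and these suffice for the distributive laws in Proposition~\ref{prop:comonad}. The lax functor in Proposition~\ref{prop:kleisli} adapts Par\'e's representables~\cite{Pare} from objects to comonads.

\paragraph{Conjunctive queries and definability.}
Testing an entailment in a generic model is the method of Chandra and Merlin~\cite{CM}. Bonchi, Seeber and Soboci\'nski~\cite{BSS} develop it into a completeness theorem for the locally ordered calculus of relations, with the Frobenius law. Theorem~\ref{thm:shapes} is an analogue for categories in which the proofs themselves are classified. Tsukada, Asada and Hirata~\cite{TAH} study a different definability problem: they characterise the families of profunctors that interpret proofs of multiplicative linear logic.

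\paragraph{Freely adjoined adjoints.}
In the absence of products, Dawson, Par\'e and Pronk~\cite{DPP1} describe the 2-cells between zigzags by means of {\em fences}, and Clarke, Scherer and Zeilberger~\cite{CSZ} give a sequent calculus for the free equipment on a category. The elements of $\sem\xi_{D_\zeta}$ play the part of fences once copying and operations of several arguments are allowed. Equality of fences is undecidable for suitably chosen categories~\cite{DPP2}. In Theorem~\ref{thm:undecidable} the base is just the theory of monoids, and existence of 2-cells is undecidable as well.

\subsection{Further developments}

\paragraph{Generating 2-cells.}
Full completeness is proved here for the structural rules. In Theorem~\ref{thm:general}, the additional 2-cells remain abstract. When all the additional rules rewrite internal terms, profunctors valued in $\mathbf{Cat}$ are a natural candidate for a concrete semantics.

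\paragraph{Decidable fragments.}
Our reduction uses both directions of the unit boundary to create cycles in the generic model. Theorem~\ref{thm:shapes} turns the search for decidable fragments into a question about rewriting in generic models. Shapes that avoid such cycles are the first case to examine.

\end{document}
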